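\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Transitive Sets and Longest Matchings\\ in $k$-Majority Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A tournament on $n$ vertices may have no transitive set of more than logarithmic size, but tournaments that arise from majority voting do much better. A $k$-majority tournament is determined by $2k-1$ linear orders of its vertices, each edge being directed as most of the orders prefer. Shapira and Yuster recently proved that these tournaments have transitive sets of size $n^{1/(2k-\frac12\log_2 k)}$. We give a short, self-contained proof of their theorem. The recursive partition at the heart of their argument is replaced by one application of the triangle inequality to a longest perfect matching.
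\end{abstract}

\section{Introduction}

Ramsey-type bounds often improve from logarithmic to polynomial when the underlying structure has a simple description. Semi-algebraic graphs \cite{APPRS} are a well-known instance. For tournaments, the substructure one looks for is $T_t$, the transitive tournament of order $t$, and Erd\H{o}s and Moser \cite{EM} showed that $n$ vertices do not in general force a $T_t$ with $t>2\log_2 n+1$.

This note concerns tournaments described by a few rankings. Linear orders $\pi_1,\ldots,\pi_{2k-1}$ of a finite set {\em generate} a tournament on that set, in which $(u,v)$ is an edge whenever at least $k$ of the orders place $u$ before $v$. The result is called a {\em $k$-majority tournament}. The study of majority tournaments goes back to work of McGarvey \cite{McG} and Stearns \cite{Ste} on voting.

Let $f_k(n)$ be the largest $t$ such that all $k$-majority tournaments of order $n$ contain $T_t$. Milans, Schreiber, and West \cite{MSW} proved that $f_k(n)$ grows polynomially, with an exponent between $3^{-(k-1)}$ and $(1+o_k(1))\frac{\ln\ln k}{\ln k}$. Shapira and Yuster \cite{SY} raised the lower bound on the exponent to $\Omega(1/k)$ and showed that the exponent converges. Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1.1]{SY}, in the following form.

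\begin{theorem}\label{t:main}
For every $k\ge1$, the sequence $\log_n f_k(n)$ converges to a positive limit $1/c_k$, and $f_k(n)\ge n^{1/c_k}$ for all $n$. Moreover,
$$
(1+o_k(1))\frac{\ln k}{\ln\ln k}\;\le\; c_k\;\le\;\log_2\binom{2k}{k}\;\le\; 2k-\frac12\log_2 k\;.
$$
\end{theorem}

\subsection{The bipartite problem}

A copy of $T_{t,t}$ in a tournament consists of disjoint $t$-sets $A$ and $B$ such that $(a,b)$ is an edge for all $a\in A$ and $b\in B$. The substance of Theorem \ref{t:main} lies in the next statement, which is also due to Shapira and Yuster \cite[Lemma 2.3]{SY}.

\begin{theorem}\label{t:bip}
For all $k,t\ge 1$, every $k$-majority tournament of order $\binom{2k}{k}t$ contains $T_{t,t}$.
\end{theorem}

The proof in \cite{SY} develops a halving argument of Alon and Maass \cite{AM}. It assigns binary vectors to the vertices, one coordinate at a time, while keeping the classes of antipodal vectors balanced. A second recursion defines a family of prefixes of varying lengths, which is counted and then used to merge the classes.

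We need neither recursion. We pair up the vertices so that partners are as far apart in the orders as possible, and label each pair by the first $k$ orders that agree with its edge. The triangle inequality shows that the pairs with a given label span a transitive bipartite tournament. Its two sides have equal size because they are matched, and the binomial coefficient comes from counting the possible labels.

Our labels play the role of the prefixes in \cite{SY}, and the sets they define turn out to be the ones built there. The new ingredient is the extremal choice, which makes building them unnecessary. Longest matchings have been studied in geometric optimization. In particular, under the $\ell_1$ norm in the plane they are known to join opposite quadrants around a median point (see \cite{TM} and \cite[Section 4]{BFJTWW}). The deduction of Theorem \ref{t:main} from Theorem \ref{t:bip} uses only known arguments, which we credit and prove in full.

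\paragraph{Paper organization:} Theorem \ref{t:bip} is proved in Section \ref{s:bip}, and Theorem \ref{t:main} is derived from it in Section \ref{s:trans}.

\section{Bipartite subtournaments from a longest matching}\label{s:bip}

Let $G$ be a $k$-majority tournament of even order generated by $\pi_1,\ldots,\pi_{2k-1}$, and write $\pi_i(v)$ for the position of $v$ in $\pi_i$. Any partition of $V(G)$ into pairs is a perfect matching of $G$, with each pair directed as in $G$. The {\em length} of a perfect matching $M$ in $\pi_i$ is
$$
L_i(M)=\sum_{(u,v)\in M}|\pi_i(v)-\pi_i(u)|\;.
$$
Fix a perfect matching $M$ for which $(L_1(M),\ldots,L_{2k-1}(M))$ is lexicographically largest. The {\em label} of an edge $(u,v)\in M$ is the set of the $k$ smallest indices $i$ with $\pi_i(u)<\pi_i(v)$.

\begin{lemma}\label{l:swap}
If two edges $(a,b)$ and $(c,d)$ of $M$ have the same label, then $(a,d)\in E(G)$.
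\end{lemma}
\begin{proof}
Let $S$ be the common label. If $(a,d)\notin E(G)$ then, since $|S|=k$, there is $j\in S$ with $\pi_j(d)<\pi_j(a)$. For each $i\le j$, the numbers $\pi_i(b)-\pi_i(a)$ and $\pi_i(d)-\pi_i(c)$ have the same sign: both are positive if $i\in S$, and both are negative otherwise. Therefore
\begin{align*}
|\pi_i(b)-\pi_i(a)|+|\pi_i(d)-\pi_i(c)|
&=\bigl|(\pi_i(d)-\pi_i(a))+(\pi_i(b)-\pi_i(c))\bigr|\\
&\le|\pi_i(d)-\pi_i(a)|+|\pi_i(b)-\pi_i(c)|\;.
\end{align*}
For $i=j$ the inequality is strict, because the two terms in parentheses have a positive sum while the first is negative. So matching $a$ with $d$ and $c$ with $b$ instead increases $L_j$ and decreases none of $L_1,\ldots,L_{j-1}$. This contradicts the choice of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bip}]
If $G$ has $\binom{2k}{k}t=2\binom{2k-1}{k}t$ vertices, then $M$ has $\binom{2k-1}{k}t$ edges. There are $\binom{2k-1}{k}$ possible labels, so some $t$ of these edges share a label. By Lemma \ref{l:swap}, their tails and their heads are the two sides of a $T_{t,t}$.
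\end{proof}

\section{Large transitive subtournaments}\label{s:trans}

Throughout this section $C=\binom{2k}{k}$. Restricting the generating orders shows that a subtournament of a $k$-majority tournament is again a $k$-majority tournament. In particular, $f_k$ is nondecreasing.

We first iterate the bipartite bound, as in \cite{APPRS,SY}. It will suffice to do so for powers of $C$, where no rounding occurs.

\begin{lemma}\label{l:lower}
$f_k(C^r)\ge2^r$ for every integer $r\ge0$.
\end{lemma}
\begin{proof}
The case $r=0$ is trivial. For $r\ge1$, Theorem \ref{t:bip} provides disjoint sets $A$ and $B$ of size $C^{r-1}$ with all edges between them directed from $A$ to $B$. By induction each contains a transitive set of size $2^{r-1}$, and the union of these two sets is transitive.
\end{proof}

Convergence follows from the lexicographic product, which is used in the same way in \cite{MSW,SY}. We record that the limit is an infimum, as this extends Lemma \ref{l:lower} to all $n$ with no loss.

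\begin{lemma}\label{l:limit}
$\lim_{n\to\infty}\log_n f_k(n)=\inf_{q\ge2}\log_q f_k(q)$.
\end{lemma}
\begin{proof}
Let $G$ and $H$ be $k$-majority tournaments attaining $f_k(m)$ and $f_k(n)$. For each $i\in[2k-1]$, order $V(G)\times V(H)$ by the $i$th order of $G$, breaking ties by the $i$th order of $H$. In the tournament generated by these orders, each block $\{v\}\times V(H)$ induces a copy of $H$, and edges between blocks follow $G$. A transitive set thus meets at most $f_k(m)$ blocks, each in at most $f_k(n)$ vertices. Hence $f_k(mn)\le f_k(m)f_k(n)$, and for every fixed $q\ge2$ monotonicity gives
$$
f_k(n)\le f_k(q)^{\lceil\log_q n\rceil}\le f_k(q)\cdot n^{\log_q f_k(q)}\;.
$$
So $\limsup_{n}\log_n f_k(n)$ is at most the stated infimum. No term of the sequence is smaller than this infimum, and the lemma follows.
\end{proof}

The lower bound on $c_k$ is quoted in \cite{SY} from \cite{MSW}. By Lemma \ref{l:limit} it requires just one example for each $k$, which we include for completeness. The example is the random tournament of \cite{EM}, represented by cancelling pairs of orders in the manner of \cite{McG,Ste}.

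\begin{lemma}\label{l:upper}
$f_k(k-1)\le2\log_2(k-1)+1$ for every $k\ge3$.
\end{lemma}
\begin{proof}
Put $q=k-1$, and let $t$ be the least integer greater than $2\log_2q+1$. The expected number of copies of $T_t$ in a uniformly random tournament of order $q$ is at most $q^t2^{-t(t-1)/2}<1$. Hence some tournament $G$ of order $q$ has no $T_t$, and it remains to generate $G$ by $2k-1$ orders.

For each vertex $v$, let $P_v$ and $Q_v$ be lists of its out-neighbors and in-neighbors, respectively. Take the two orders
$$
v,\,P_v,\,Q_v \qquad\text{and}\qquad Q_v^{\rm rev},\,v,\,P_v^{\rm rev}\;,
$$
where ${\rm rev}$ denotes reversal. An edge leaving $v$ agrees with both, and any other edge agrees with exactly one. Every edge of $G$ therefore agrees with $q+1=k$ of these $2q=2k-2$ orders. Together with one arbitrary further order, they generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
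The limit exists by Lemma \ref{l:limit}. Evaluating it along $n=C^r$ and using Lemma \ref{l:lower} shows that it is at least $1/\log_2C$. We may thus write it as $1/c_k$ with $c_k\le\log_2C$. The inequality $\log_2C\le2k-\frac12\log_2k$ follows from the standard estimate
$$
\left(\frac{C}{4^k}\right)^2=\prod_{j=1}^k\left(\frac{2j-1}{2j}\right)^2\le\prod_{j=1}^k\frac{2j-1}{2j+1}=\frac1{2k+1}\;.
$$
Since the limit is an infimum, $f_k(n)\ge n^{1/c_k}$ for all $n$. Taking $n=k-1$ and applying Lemma \ref{l:upper}, we obtain for $k\ge3$ that
\[
c_k\ge\frac{\ln(k-1)}{\ln\bigl(2\log_2(k-1)+1\bigr)}=(1+o_k(1))\frac{\ln k}{\ln\ln k}\;.\qedhere
\]
\end{proof}

\end{document}
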